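# A ln ln N / ln N law for chaos in the ordered phase of the Hamiltonian mean field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deterministic Hamiltonian mean field (HMF) model of $N$ rotators at equilibrium in the ordered phase, with magnetization $m>0$. We prove that the largest Lyapunov exponent is at most $C_0\sqrt m\,\ln\ln N/\ln N$, where $C_0$ is an absolute constant. This rules out the proposed law $\lambda_\infty+c/\ln N$ with $\lambda_\infty>0$. We then show that the tangent dynamics attains this rate on logarithmic time scales: the largest amplification reached by time $s\ln N/\sqrt m$ lies between $N(\ln N)^{2s-21}$ and $N(\ln N)^{C_0s}$. The growth comes from oscillators that follow the separatrix in step with the fluctuations of the mean field. A matching lower bound at infinite time remains open.

## I. INTRODUCTION

The HMF model [1] consists of $N$ rotators that attract each other through a cosine potential of strength $1/N$. It is a standard test case for systems with long-range forces [2]. Below the energy density $U_c=3/4$ the equilibrium magnetization tends to a value $m>0$, and at infinite size each rotator is a pendulum in a constant field. The chaos left at large finite $N$ is measured by the largest Lyapunov exponent (LE) $\lambda_1$.

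Above $U_c$, simulations give $\lambda_1\sim N^{-1/3}$ [3]. Below $U_c$ the proposed answers differ. Firpo's geometric theory predicts a finite limit [4], whereas Manos and Ruffo found an $N^{-1/3}$ decay at low energy [5]. Ginelli, Takeuchi, Chaté, Politi and Torcini [6] traced the instability to oscillators near the separatrix. Using simulations and a diffusive model of the "coupling pressure" [7], they concluded that $\lambda_1\simeq\lambda_\infty+c/\ln N$ with $\lambda_\infty>0$. Larger simulations found a slow decay with $N$ [8]. For coupled maps, Velasco, López and Pazó questioned the diffusive theory and stressed the role of the first moment of the multipliers [9]. The rigorous results of Ref. [10], also for maps, take $N\to\infty$ first.

Here we prove two results for the HMF model itself, without noise or closure assumptions. The first is the bound

$$\lambda_1\le C_0\sqrt m\,\frac{\ln\ln N}{\ln N}.$$

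The second shows that tangent vectors really grow at a rate of this order, once a transient amplification by a factor $N$ is set aside. It fixes, up to an absolute constant, how that rate depends on both size and energy.

The upper bound adapts Yomdin's method of subdividing curves [11]. That method gives $\ln\ln/\ln$ bounds for analytic maps in fixed dimension [12], and it has been used to bound dynamo growth rates [13]. Soward found a law of the same form for a dynamo supported on separatrices [14]. The difficulty here is that the dimension diverges and each oscillator affects its own forcing. We overcome it with a law of large numbers that holds for all histories of the field at once. The lower bound uses the Melnikov function and the separatrix map [15], with a multibump construction of the kind found in Refs. [16,17]. A rank argument then transfers the growth to the coupled system.

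Section II collects the equilibrium estimates, and Sec. III states the theorems. Section IV treats one forced oscillator. The upper bounds are proved in Sec. V and the lower bound in Sec. VI. Section VII discusses consequences and open questions.

## II. THE MODEL: EQUILIBRIUM RESULTS

Write $x_j=(\theta_j,p_j)$, $\mathbf e(\theta)=(\cos\theta,\sin\theta)$ and $f=N^{-1}\sum_j\mathbf e(\theta_j)=M\mathbf e(\phi)$. The Hamiltonian $H=\sum_jp_j^2/2+N(1-|f|^2)/2$ generates the flow $\Phi_t$ of

$$\dot\theta_j=p_j,\qquad \dot p_j=\mathbf e'(\theta_j)\cdot f .\tag{1}$$

Fix $\beta>2$, and let $\mu\propto e^{-\beta H}$ be the Gibbs measure. The magnetization is the positive solution of $m=I_1(\beta m)/I_0(\beta m)$. The energy density $U=1/(2\beta)+(1-m^2)/2$ covers $(0,U_c)$ as $\beta$ varies. Put

$$\sigma=\sqrt m,\quad f_0=(m,0),\quad L=\ln N,\quad \varepsilon=N^{-1/2},\quad \eta=L^5\varepsilon .$$

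*The pendulum* is an oscillator in the field $f_0$. Its energy is $h=p^2/2-m\cos\theta$, and its separatrix is $h=m$.

Throughout, $N$ is large and the constants $c,C>0$ may depend on $\beta$. The letter $Q$ denotes a power of $L$ with an **absolute** exponent. All three may change from line to line.

### A. Typical orbits

The Gaussian transformation of $e^{\beta N|f|^2/2}$ shows that $\mu$ is the average over global rotations of

$$\mathbb P=\int_0^\infty\rho_r^{\otimes N}\,\pi_N(dr),\qquad \rho_r\propto e^{-\beta(p^2/2-r\cos\theta)},\qquad \pi_N\propto re^{-N\psi(r)}dr,$$

with $\psi(r)=\beta r^2/2-\ln I_0(\beta r)$. This function has a unique minimum, at $m$, and it is nondegenerate [2]. Hence $(r-m)/\varepsilon$ has uniform Gaussian tails and a centered Gaussian limit. Set $\rho=\rho_m$.

We work with $\mathbb P$. Rotation-invariant observables have the same law as under $\mu$, so they form stationary processes.

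**Lemma 1.** *Outside an event of probability $e^{-cL^2}$, for all $|t|\le2L^3$,*

$$\max_j|p_j|\le L,\qquad|\dot f|\le L\varepsilon,\qquad|f-f_0|\le\eta/2,\qquad\Big|\frac1N\sum_j\chi(x_j)-\int\chi\,d\rho\Big|\le N^{-1/9},$$

*where $\chi$ is any function with supremum and Lipschitz constant at most 1.*

*Proof.* Take $t=0$ and condition on $r$. Given the angles, $\dot f$ is Gaussian with $\mathbb E|\dot f|^2=1/(\beta N)$. Gaussian tails give the first two bounds with a factor $1/2$ to spare. Hoeffding's inequality gives $|f-f_0|\le L\varepsilon$. Applied to the $O(LN^{1/4})$ squares of side $N^{-1/8}$ covering $|p|\le L$, it gives the last bound with $CN^{-1/8}$.

Restate these bounds in the frame of $f$, where they are rotation invariant. By stationarity and a union bound they hold at all multiples of $1/N$ in the time range. In between, use $|\dot x_j|,|\ddot f|\le CL^2$. Finally, integrating $\dot f$ shows that the frame turns by $O(L^4\varepsilon)$. ∎

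### B. A law of large numbers uniform in the field

Consider a solution of (1) with $|\mathrm{Im}\,\theta_j|\le1/2$ and $|p_j|\le2L$ at some real time. By Picard's theorem it extends holomorphically to complex times within a distance $b=c/L$, with $|\mathrm{Im}\,\theta_j|\le1$ and $|f|\le2$.

Let $\mathcal F_t$ be the set of families of fields $g(u,a)$ such that:

- $g$ is holomorphic and $|g|\le2$ for $\mathrm{dist}(u,[0,t])<b$ and $|a|<4$;
- $g$ is real and $|g-f_0|\le\eta$ on $[0,t]\times[-1,1]$.

We measure distances by $\sup(|g|+|\partial_ag|)$ over this real rectangle.

**Lemma 2.** *Fix $t\le2L^3$. Let $\Psi(g,y)\in[0,1]$ be $e^{CL^3}$-Lipschitz in $g$ and vanish when $y=(\theta,p)$ has $|p|>L$. Outside an event of probability $e^{-cL^2}$, for all $g\in\mathcal F_t$,*

$$cN\int_{|p|\le3}\Psi(g,y)\,dy-L^{14}\le\sum_j\Psi(g,x_j(0))\le CN\int\Psi(g,y)\,dy+L^{14}.$$

*Proof.* Cover $[0,t]$ by $O(L^4)$ intervals of length $b/2$. On each, $O(L^6)$ Taylor coefficients in $(u,a)$, with $O(L^3)$ digits each, determine $g$ to accuracy $e^{-C'L^3}$, for any fixed $C'$. So $\mathcal F_t$ contains a net of $e^{O(L^{13})}$ elements such that passing to the nearest one changes $\Psi$ by at most $N^{-2}$.

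Condition on $r\le2$. The $x_j(0)$ are then independent, with a density bounded above everywhere and bounded below on $|p|\le3$. For fixed $g$ we have $\mathbb Ee^{\Psi}\le e^{2\mathbb E\Psi}$ and $\mathbb Ee^{-\Psi}\le e^{-\mathbb E\Psi/2}$. Thus each inequality, with $L^{14}/2$ in place of $L^{14}$, fails with probability at most $e^{-L^{14}/2}$. Sum over the net. ∎

The lemma applies even when $g$ depends on the initial configuration.

### C. Linear response of the magnetization

With $\theta_t$ denoting the pendulum motion, the Vlasov response kernel is the $2\times2$ matrix

$$K(t)=\int\mathbf e'(\theta_t)\,\frac{\partial\theta_t}{\partial p_0}\,\mathbf e'(\theta_0)^{\mathsf T}\,d\rho .$$

We write $(K*w)(t)=\int_0^tK(t-t')w(t')\,dt'$.

**Lemma 3.** *If $w=w_0+K*w$ on an interval $[0,u]$ with $u\le CL$, then $\|w\|_{L^2}\le CL^2\|w_0\|_{L^2}$.*

*Proof.* Integration by parts in $p_0$ shows that $K$ is $-\beta$ times the time derivative of the covariance of $\mathbf e(\theta_t)$ and $\mathbf e(\theta_0)$. This covariance is diagonal, by the symmetry $(\theta,p)\to-(\theta,p)$.

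Each entry has the form $\int\cos\omega t\,d\nu$, with $\beta\int\omega^2d\nu\le\beta\int p^2d\rho=1$. Moreover $\beta\nu(\mathbb R)\le1$, since $\beta\,\mathrm{Var}(\cos\theta)=1-\psi''(m)/\beta$ and $\beta\int\sin^2\theta\,d\rho=1$.

Complete $\beta\nu$ to a probability measure $\bar\nu$ by adding an atom at zero. The Laplace transform of the corresponding entry of $K$ satisfies

$$1-\hat K(z)=\int\frac{z^2}{z^2+\omega^2}\,d\bar\nu .$$

Since $\mathrm{Re}\,[z/(z^2+\omega^2)]\ge\mathrm{Re}\,z/(|z|^2+\omega^2)$, Jensen's inequality gives $|1-\hat K|\ge|z|\,\mathrm{Re}\,z/(|z|^2+1)$. Also $K(0)=0$ and $|\dot K|\le1$, so $|\hat K|\le1/(|z|\,\mathrm{Re}\,z)$.

Use the first bound for $|z|\le2L$ and the second otherwise. Then $|1-\hat K|\ge cL^{-2}$ on $\mathrm{Re}\,z\ge1/L$. Plancherel's theorem with the weight $e^{-t/L}$ finishes the proof. ∎

## III. LYAPUNOV CHARACTERIZATION OF THE DYNAMICS

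Let $G_j(t,t')$ be the $2\times2$ tangent propagator of oscillator $j$ when the field $f$ is regarded as given. Put $\mathbf n=(0,1)$. A tangent vector with components $v_j=(\delta\theta_j,\delta p_j)$ obeys

$$v_j(t)=G_j(t,0)v_j(0)+\int_0^tG_j(t,t')\mathbf n\;\mathbf e'(\theta_j(t'))\cdot w(t')\,dt',\tag{2}$$

where $w=N^{-1}\sum_j\mathbf e'(\theta_j)\delta\theta_j$ is the variation of the field. It follows that

$$w(t)=w_0(t)+\int_0^tK_N(t,t')w(t')\,dt',\tag{3}$$

with

$$w_0(t)=\frac1N\sum_j\mathbf e'(\theta_j(t))\,[G_j(t,0)v_j(0)]_\theta,\qquad K_N(t,t')=\frac1N\sum_j\mathbf e'(\theta_j(t))\,[G_j(t,t')\mathbf n]_\theta\,\mathbf e'(\theta_j(t'))^{\mathsf T}.$$

We use the Euclidean operator norm, for which $\|D\Phi_t\|\le e^{2t}$ always holds. Define

$$\lambda_1=\lim_{t\to\infty}\frac1t\ln\|D\Phi_t\|,\qquad\Gamma(t)=\max_{0\le t'\le t}\|D\Phi_{t'}\| .$$

The limit exists $\mu$-almost everywhere. We do not assume ergodicity.

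**Theorem 1.** *There is an absolute constant $C_0$ such that, for every $\beta>2$ and all $N\ge N_0(\beta)$,*

$$\lambda_1\le C_0\sqrt m\,\frac{\ln\ln N}{\ln N}$$

*outside a set of $\mu$-measure $e^{-c\ln^2N}$. For any fixed $\alpha\ge0$ and large $N$, the same holds for the microcanonical measure on the shell $|H-NU|\le N^{-\alpha}$.*

**Theorem 2.** *For every $\beta>2$ and every fixed $s\ge10$, with $\mu$-probability tending to one,*

$$N(\ln N)^{2s-21}\le\Gamma\Big(\frac{s\ln N}{\sqrt m}\Big)\le N(\ln N)^{C_0s}.$$

Thus, for large $s$, the slope of $\ln(\Gamma/N)$ against time lies between $2-O(1/s)$ and $C_0$, in units of $\sqrt m\,\ln\ln N/\ln N$.

## IV. SINGLE OSCILLATOR ANALYSIS

We divide time into blocks of length $\tau$, and set

$$\tau=\frac{L}{200\sigma},\qquad\gamma=e^{2\sigma\tau}=N^{1/100},\qquad\zeta=\gamma^{-4}.$$

A possibly complex field $g$ is *admissible* if $|g-f_0|\le\eta$. For $|\mathrm{Im}\,\theta|\le1$, the generator of the tangent dynamics in such a field has norm at most $2\sigma$ in the coordinates $(\sigma\delta\theta,\delta p)$. Within a block, propagators and their inverses are therefore bounded by $C\gamma$.

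Gronwall's lemma then gives the following comparison. Take an orbit in an admissible field with $|\mathrm{Im}\,\theta|\le1/2$. Take also a pendulum orbit that starts at the same point, or at a real point a distance $\Delta$ away. During a block, the two orbits and their propagators differ by at most

$$CL^2\gamma^2(\Delta+\eta)\le N^{1/40}(\Delta+\eta).\tag{4}$$

### A. A norm adapted to the separatrix

Let $q_1,\dots,q_5$ be the functions $p$, $\sin\theta$, $\cos\theta$, $h-m$, $h+m$. For a tangent vector $v$ at $y$, define

$$|v|_y=\sum_{i=1}^5\frac{|dq_i(y)v|}{|q_i(y)|+\zeta}.$$

Let $X=(p,-m\sin\theta)$. For $|\mathrm{Im}\,\theta|\le1$ and $|p|\le5L$,

$$|v|\le CL|v|_y,\qquad\frac{|v|}{|X|+\zeta}\le C|v|_y .\tag{5}$$

To check the $\delta\theta$ component, use $q_2$ when $|\cos\theta|\ge1/2$ and $q_3$ otherwise.

**Lemma 4.** *Suppose an orbit in an admissible field stays in $|\mathrm{Im}\,\theta|\le1/2$, $|p|\le4L$ up to a time $u\le\tau$. Then $|G(u,0)v|\le CL^2|v|_{y(0)}$.*

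*Proof.* By (4) and (5) it suffices to treat the pendulum. If $|X_0|\le1/\gamma$, the bound $C\gamma$ and (5) give the claim. Otherwise $|X_u|\ge c\gamma^{-2}$, because $X$ solves the tangent equation $\dot v=\mathsf Av$.

Put $h_c=\min|h\pm m|$. Since $\min|\cos\theta\pm1|\le|\sin\theta|^2$, we have $h_c\le|X_u|^2/m$. Hence $|X_u|^2\ge c(h_c+\zeta)$.

Write $v=\alpha X+v^\perp$, with $v^\perp$ orthogonal to $X$ in the Hermitian product. The quantity $dh(v)=\det(X,v)$ is conserved, so $|v^\perp|=|dh(v)|/|X|$. Differentiating $\alpha=\langle v,X\rangle/|X|^2$ gives

$$\dot\alpha=\frac{\langle\mathsf Av^\perp,X\rangle+\langle v^\perp,\mathsf AX\rangle}{|X|^2},\qquad|\dot\alpha|\le\frac{C|dh(v)|}{|X|^2}.$$

Therefore

$$|v_u|\le|X_u|\left(\frac{|v_0|}{|X_0|}+\frac{C\tau|dh(v)|}{h_c+\zeta}\right)\le CL^2|v_0|_{y(0)}.\qquad∎$$

### B. Subdivision of curves

**Lemma 5.** *Let $q$ be holomorphic in $|a|<4$, real on the real axis, and bounded by $L^3$. Put $d=\lceil10L\rceil$.*

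*(i) We have $\int_{-1}^1|q'|/(|q|+\zeta)\,da\le CL^2$.*

*(ii) If $J\subset[-1,1]$ is an interval, $a_0\in J$, and $\mathrm{dist}(a,J)\le|J|/d^2$, then*

$$|q(a)-q(a_0)|+|J|d^{-2}|q'(a)|\le C\,(\mathrm{osc}_J\,q+N^{-5}).$$

*Proof.* The Taylor polynomial $P$ of degree $d$ approximates $q$ and $q'$ within $N^{-5}$ on $|a|\le2$. It has at most $d$ intervals of monotonicity, and each contributes $O(L)$ to (i).

For (ii), iterate Markov's polynomial inequality $\max_J|P'|\le2d^2|J|^{-1}\max_J|P|$, starting from $P-P(a_0)$. Then sum the Taylor series at the point of $J$ nearest to $a$. ∎

Now consider solutions $x(t;a)$ whose initial condition moves along a coordinate line with parameter $a$. The system is either one oscillator in a given real admissible field, or the full model. Write

$$\|v\|_1=\sum_j|v_j|,\qquad\|v\|_x=\sum_j|v_j|_{x_j}.$$

In each application certain real parameters will be called *regular*. Their orbits satisfy $|p_j|\le3L$.

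For an interval $I$, let $D_I$ be the concentric complex disc of diameter $4|I|$. We call $I$ a *cell at time $t$* if it contains a regular parameter and, for every $t'\in[0,t]$, the map $x(t';\cdot)$ is holomorphic in $D_I$ with an image of $\|\cdot\|_1$-diameter at most $1/2$.

An interval of length $1/8$ containing a regular parameter is a cell at time zero. On any cell, Cauchy's estimate gives

$$\int_I\|\partial_ax(t')\|_1\,da\le C\qquad(t'\le t).\tag{6}$$

The *weighted length* of a cell is $W_I(t)=\int_I\|\partial_ax(t)\|_{x(t)}\,da$. By Lemma 5(i), each oscillator contributes at most $CL^2$ to it.

**Lemma 6.** *Assume that tangent vectors satisfy*

$$\|v(t+u)\|_1\le Q\,\|v(t)\|_{x(t)}\tag{7}$$

*along every complex solution that stays within $\|\cdot\|_1$-distance $1/2$ of a regular one during $[t,t+u]$, $u\le\tau$. Then the regular parameters of a cell $I$ at time $t$ are covered by at most $Q(1+W_I(t))$ nonoverlapping subintervals that are cells at time $t+\tau$.*

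*Proof.* Cut $I$ into at most $1+W_I/\delta$ intervals $J$ of weighted length at most $\delta$, where $\delta$ is a negative power of $L$ chosen below.

Fix $J$ and $a_0\in J$. For each function $q=q_i(x_j(t;\cdot))$ put

$$c_q=|q(a_0)|+\zeta,\qquad\ell_q=\int_J\frac{|q'|}{|q|+\zeta}\,da.$$

Then $\sum_q\ell_q\le\delta$ and $\mathrm{osc}_J\,q\le2c_q\ell_q$. Rescale $I$ to $[-1,1]$ and apply Lemma 5(ii). Within distance $|J|/d^2$ of $J$ we get $|q|+\zeta\ge c_q/2$. Summing over $q$, we also get

$$|J|d^{-2}\,\|\partial_ax(t)\|_{x(t)}\le C\delta .$$

Cut $J$ into $4d^2$ equal intervals $I'$, and keep those containing a regular parameter. Each disc $D_{I'}$ lies in $D_I$ and in the above neighborhood, and has diameter $|J|/d^2$.

As long as the image of $D_{I'}$ has diameter at most $1/2$, inequality (7) bounds that diameter by $CQ\delta$. Choose $\delta$ so that $CQ\delta\le1/4$. By continuity, the solutions then exist and keep this bound until $t+\tau$. ∎

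### C. The first moment of the amplification

**Lemma 7.** *In any real admissible field, for $0\le t'\le t\le2L^3$,*

$$\int_{|p|\le L}|G(t,t';y)\mathbf n|_{y(t)}\,dy\le Q^{1+(t-t')/\tau},$$

*where $y$ is the position at time zero.*

*Proof.* Since $|\dot h|\le\eta|p|$, the orbits lie in $|p|\le2L$ at time $t'$. Orbits starting in that strip stay in $|p|\le3L$. The flow preserves area, so we may integrate over the strip at time $t'$ instead.

On each line $\theta=\text{const}$, the integral is the weighted length of the image of the line. Declare all parameters regular. Lemma 4 supplies (7), and $W_I\le CL^2$ for every cell. By Lemma 6, the initial $O(L)$ cells multiply by at most $Q$ per block. Sum their weighted lengths and integrate over $\theta$. ∎

This estimate shows where the model of Ref. [6] fails. There, a fraction $N^{-1/2}$ of the oscillators have log-amplitudes that diffuse at an $N$-independent rate for a time $N^{1/12}$. The first moment at $t=L^3$ would then be at least $e^{cL^3}$, whereas Lemma 7 allows only $e^{O(L^2\ln L)}$.

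## V. A BOUND ON THE COUPLING PRESSURE

Put $t_n=n\tau$. For $g\in\mathcal F_{t_n}$, let $y(t;a)$ be the orbit of $y$ in the field $g(\cdot,a)$. For $|p|\le L$ define

$$\ell_n(g,y)=\int_{-1}^1|\partial_ay(t_n;a)|_{y(t_n;a)}\,da,\qquad\Psi_n=\min(1,\ell_n),$$

and set both to zero for $|p|>L$. By Gronwall's lemma, $\Psi_n$ is $e^{CL^3}$-Lipschitz in $g$.

Let $\mathcal G$ be the event that $r\le2$, that Lemma 1 holds, and that Lemma 2 holds for every $\Psi_n$ with $t_n\le L^3+\tau$. Then $\mathbb P(\mathcal G)\ge1-e^{-cL^2}$. A parameter is now called regular if its initial configuration is in $\mathcal G$.

### A. One block

**Lemma 8.** *The full model satisfies (7) for $t\le L^3$.*

*Proof.* Move the origin of time to $t$. The field of the complex solution is within $C/N$ of that of the regular solution $x^*$, so it is admissible.

Use (4) to compare oscillator $j$ with the pendulum orbit starting at $x_j^*(0)$. The initial distances add up to at most $1/2$. Evaluated on pendulum orbits, the summands of $K_N$ and the norms $|G_j\mathbf n|$ are functions of the initial point. Their suprema and Lipschitz constants are at most $N^{1/40}$.

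Lemma 1 and the invariance of $\rho$ therefore give

$$|K_N(u,u')-K(u-u')|\le N^{-1/12},\qquad\frac1N\sum_j|G_j(u,u')\mathbf n|\le Q .\tag{8}$$

For the second bound we also used Lemma 7 in the field $f_0$, together with (5) and the Gaussian tail of $\rho$.

Lemma 4 gives $|w_0|\le CL^2\|v(0)\|_{x(0)}/N$. Apply Lemma 3 to (3), absorbing the error in (8) into the left side. The result is $\|w\|_{L^2}\le Q\|v(0)\|_{x(0)}/N$. Insert this in (2), sum over $j$, and use Lemma 4 and (8) again. ∎

### B. Counting cells

**Lemma 9.** *For $t\le L^3$, $\;\mathbb E\big[1_{\mathcal G}\|D\Phi_t\|\big]\le NQ^{1+t/\tau}$.*

*Proof.* Vary one coordinate of oscillator $i$, keeping all the others fixed. Start from one cell at time zero and subdivide it by Lemmas 6 and 8. Let $\mathcal N_n$ be the number of cells at time $t_n$.

On such a cell $I$, rescaled to $[-1,1]$, the actual field is an element $g_I$ of $\mathcal F_{t_n}$. An oscillator $j\ne i$ contributes exactly $\ell_n(g_I,x_j(0))$ to $W_I(t_n)$. No oscillator contributes more than $CL^2$, so this contribution is at most $CL^2\,\Psi_n(g_I,x_j(0))$.

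The cell contains a regular parameter, and the points $x_j(0)$ with $j\neq i$ do not depend on $a$. Lemma 2 thus yields

$$W_I(t_n)\le Q\Big[1+N\int\ell_n(g_I,y)\,dy\Big].$$

Variation of constants gives

$$\partial_ay(t_n)=\int_0^{t_n}G(t_n,u)\mathbf n\;\mathbf e'(\theta(u))\cdot\partial_ag_I(u,a)\,du .$$

Use Lemma 7 at each fixed $a$, together with $N|\partial_af|\le\|\partial_ax\|_1$. We obtain

$$W_I(t_n)\le Q+\int_0^{t_n}Q^{1+(t_n-u)/\tau}\int_I\|\partial_ax(u)\|_1\,da\,du .\tag{9}$$

Now sum (9) over the cells at time $t_n$. They do not overlap, and they lie inside the cells at each earlier time $t_k$. For $u\in[t_{k-1},t_k]$, the inner integrals therefore add up to at most $C\mathcal N_k$, by (6). Lemma 6 gives, for a suitable $Q$,

$$\mathcal N_{n+1}\le\sum_{k=0}^nQ^{n+1-k}\mathcal N_k .$$

By induction, $\mathcal N_n\le(2Q)^n$.

The regular parameters on a coordinate line are covered by $O(L)$ initial cells. By (6), the integral of $\|\partial_ax(t)\|_1$ over them is at most $Q^{1+t/\tau}$. Given $r$ and the other coordinates, the varied coordinate has a bounded density.

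Hence each of the $2N$ columns of $1_{\mathcal G}D\Phi_t$ has expected $\|\cdot\|_1$-norm at most $Q^{1+t/\tau}$. The sum of these norms bounds the operator norm. ∎

### C. The largest exponent

For the upper bound in Theorem 2, note that $t=sL/\sigma$ corresponds to $t/\tau=200s$. Sum Lemma 9 over the integer times up to $t$, which determine $\Gamma(t)$ within a factor $e^2$. Markov's inequality then gives the claim.

For Theorem 1, take $T=L^3$ and $\Lambda=\frac12C_0\sigma\ln L/L$. By Lemma 9, outside a set $\mathcal B$ of measure $e^{-cL^2}$,

$$\ln\|D\Phi_T\|\le L^2+L+(1+T/\tau)\ln Q\le\Lambda T .$$

The last step holds with an absolute $C_0$, because the exponent of $Q$ is absolute.

The set $\mathcal A=\{\lambda_1>2\Lambda\}$ is invariant. Subadditivity gives

$$2\Lambda\mu(\mathcal A)\le\int_{\mathcal A}\lambda_1\,d\mu\le\frac1T\int_{\mathcal A}\ln\|D\Phi_T\|\,d\mu\le\Lambda\mu(\mathcal A)+2\mu(\mathcal B).$$

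Thus $\mu(\mathcal A)\le2\mu(\mathcal B)/\Lambda$, which proves the canonical statement.

With probability at least $1/2$, the potential energy is within $C\sqrt N$ of $N(1-m^2)/2$. The kinetic energy is an independent Gamma variable, whose density is at least $c/\sqrt N$ within that distance of its mean. So the shell $|H-NU|\le N^{-\alpha}$ has $\mu$-measure at least $cN^{-\alpha-1/2}$. The Gibbs weight varies by a bounded factor on the shell, and the microcanonical statement follows. ∎

## VI. OSCILLATORS NEAR THE SEPARATRIX

We now prove the lower bound in Theorem 2. Constants may also depend on $s$, and $\tilde O$ hides powers of $L$. Set

$$k=\lceil2s\rceil-2\ge18,\qquad\bar t=\frac L{2\sigma},\qquad T=(k+1)\bar t+\frac{k-17}\sigma\ln L .\tag{10}$$

For large $N$ we have $T\le sL/\sigma$. We shall construct about $L^{k-1}$ families of orbits that pass the saddle $k$ times by time $T$.

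### A. Zeros of the Melnikov function

Along the upper separatrix, $\mathbf e(\theta)-\mathbf e(\pi)$ equals

$$\varphi(u)=2\big(\mathrm{sech}^2\sigma u,\ \mathrm{sech}\,\sigma u\,\tanh\sigma u\big).$$

The energies gained on its two halves are

$$\xi_\pm(t)=\int_{0\le\pm u\le L^2}\dot\varphi(u)\cdot[f(t+u)-f_0]\,du .$$

Introduce the rotation-invariant, hence stationary, processes

$$V=\sqrt N(\dot M,M\dot\phi),\qquad\Xi_N(t)=-\int\varphi(u)\cdot V(t+u)\,du .$$

Note that $\mathbb E|V|^2=1/\beta$. On the event of Lemma 1 we have $V=\dot f/\varepsilon+\tilde O(\varepsilon)$. For $|t|\le L^2$, integration by parts then gives

$$\xi_++\xi_-=\varepsilon\,\Xi_N+\tilde O(\varepsilon^2)\quad\text{in }C^1,\qquad\Xi_N''=\tilde O(1).\tag{11}$$

**Lemma 10.** *For each $\delta>0$ there are $A$ and $R$ such that the following holds for large $N$. With probability at least $1-\delta$, a given interval of length $R$ contains a zero of $\Xi_N$, at distance at least 1 from its ends, with $1/A<|\Xi_N'|<A$.*

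*Proof.* We first identify the limit of $\Xi_N$, following the fluctuation theory of Braun and Hepp [18]. Put

$$Y_N=\frac{f-f_0}{\varepsilon},\qquad Z_N(t)=\varepsilon\sum_j\big[\mathbf e(\theta_j^0(t))-f_0\big],$$

where $\theta_j^0$ is the pendulum motion from $x_j(0)$. On bounded time intervals, expand each orbit to first order in $f-f_0$ and use Lemma 1. This gives

$$Y_N=Z_N+K*Y_N+O\big(\eta^2/\varepsilon+\eta N^{-1/9}/\varepsilon\big),$$

and the error tends to zero.

Given $r$, the process $Z_N$ is a normalized sum of independent smooth processes. Its mean is asymptotically linear in $(r-m)/\varepsilon$. Hence $Z_N$ and $Y_N$ converge in law, locally uniformly, to centered Gaussian processes $Z$ and $Y$.

The bound on $\mathbb E|V|^2$ controls the tails of the convolution. So $\Xi_N$ converges in law, locally in $C^1$, to the smooth stationary Gaussian process

$$\Xi(t)=\int\dot\varphi(u)\cdot Y(t+u)\,du .$$

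*The variance of $\Xi$ is positive.* The two components of $Y$ are independent, by reflection symmetry. The first, $Y_1=\lim(M-m)/\varepsilon$, is stationary. It is not constant, since $\dot Y_1(0)=\dot Z_1(0)$ has variance $\beta^{-1}\int\sin^2\theta\,d\rho>0$. Finally, the Fourier transform of $\dot\varphi_1$ vanishes only at zero frequency.

*The process $\Xi$ changes sign.* The second moment of $\int_0^R\Xi_N$ is bounded uniformly in $R$ and $N$. For the first component, use $\mathbb E(M-m)^2\le C/N$. For the second, use that $\varphi_2$ has an integrable primitive. Thus the time average of $\Xi$ vanishes almost surely. By the ergodic theorem, that of $|\Xi|$ is almost surely positive.

Bulinskaya's lemma [19] states that a $C^1$ process with bounded one-point densities almost surely has no degenerate zero. So $\Xi$ almost surely has a simple zero in $(1,\infty)$.

For large $A$ and $R$, the required event on $[0,R]$ has probability greater than $1-\delta$ for $\Xi$. It contains an open subset of $C^1$ with the same probability. Convergence and stationarity complete the proof. ∎

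### B. One passage near the saddle

Write $\kappa=h-m$ and $E(u)=32m\,e^{-\sigma u}$.

**Lemma 11.** *Assume the event of Lemma 1. Let $0\le t<t'\le L^2$ satisfy $\varepsilon^{8/7}\le E(t'-t)\le\varepsilon$. In the field $f$ there is an orbit with $p>0$ going from $\theta=0$ at time $t$ to $\theta=2\pi$ at time $t'$. It depends smoothly on $(t,t')$, and its initial and final energies are*

$$\kappa_{\rm in}=E(t'-t)-\xi_+(t)+O(\varepsilon^{4/3}),\qquad\kappa_{\rm out}=E(t'-t)+\xi_-(t')+O(\varepsilon^{4/3}).$$

*The first derivatives of the errors are also $O(\varepsilon^{4/3})$.*

*Proof.* Apply Lemma 5(ii) to $f$ on time intervals of length $b/2$. It shows that $|f-f_0|\le C\eta$ and $\dot f=\tilde O(\varepsilon)$ in a strip $|\mathrm{Im}\,t|\le cL^{-3}$.

Use $\vartheta=\theta-\pi\in[-\pi,\pi]$ as the independent variable:

$$\frac{d\kappa}{d\vartheta}=\mathbf e'(\theta)\cdot(f-f_0),\qquad\frac{dt}{d\vartheta}=\frac1p,\qquad p^2=2\kappa+4m\sin^2\frac\vartheta2 .$$

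Start at $\vartheta=0$ with data $t_*$ and $\kappa_*=E(2u_*)$, where $\varepsilon^{6/5}\le|\kappa_*|\le2\varepsilon$. Allow $t_*$ and $u_*$ to have imaginary parts up to $L^{-5}$.

While $t$ stays in the strip, $|\kappa-\kappa_*|\le C\eta|\vartheta|$. Replacing $\kappa$ by $\kappa_*$ therefore changes $p^2$ by a relative amount

$$\frac{C\eta|\vartheta|}{|\kappa_*|+\vartheta^2}=\tilde O(\varepsilon^{2/5}).$$

It follows that $|\mathrm{Im}\,t|\le CL^{-4}$, so $t$ does stay in the strip. The period integral of the pendulum is

$$\int_0^\pi\frac{d\vartheta}{\sqrt{2\kappa_*+4m\sin^2(\vartheta/2)}}=u_*+\tilde O(\varepsilon).$$

The end times are thus $t=t_*-u_*+\tilde O(\varepsilon^{2/5})$ and $t'=t_*+u_*+\tilde O(\varepsilon^{2/5})$.

Next compare the half $\vartheta>0$ with the separatrix motion that arrives at the same time $t'$. For $\vartheta\ge L^{10}\varepsilon^{1/2}$, the two times of passage through $\vartheta$ differ by at most $C\eta/\vartheta^2$. This range contributes $\tilde O(\varepsilon^{3/2})$ to the difference of the energy gains, and so does the range of smaller $\vartheta$. Hence

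$$\kappa_{\rm out}=\kappa_*+\xi_-(t')+\tilde O(\varepsilon^{3/2}).$$

The half $\vartheta<0$ is treated in the same way.

All these errors are holomorphic in $(t_*,u_*)$. By Cauchy's estimate their derivatives obey the same bounds, up to powers of $L$. The map $(t_*,u_*)\mapsto(t,t')$ is therefore a $C^1$-small perturbation of a linear isomorphism. Inverting it gives $\kappa_*=E(t'-t)+\tilde O(\varepsilon^{7/5})$ in $C^1$. ∎

### C. Chains of passages

Put $\Gamma_0=NL^{k-18}$.

**Lemma 12.** *With probability tending to one, the initial points $y$ with $|p|\le3$ and $\|G(T,0;y)\|\ge2\Gamma_0$ in the field $f$ occupy an area of at least $L^{15}/N$.*

*Proof.* Fix $\delta>0$; constants may depend on it. For $i=1,\dots,k-1$, divide the window $|t-iT/k|\le\bar t/(4k)$ into intervals of length $R$.

By Lemma 10 and Markov's inequality, with probability at least $1-2k\delta$, half of the intervals in every window contain a zero of the stated kind. Select one zero in each such interval. There are then at least $cL^{k-1}$ ways to choose one zero $z_i$ per window.

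Fix one choice, and take any $t_0\in[0,1]$ and $t_k\in[T-1,T]$. We look for an orbit that crosses $\theta=2\pi i$ at times $t_i$ close to $z_i$. Write $E_i=E(t_i-t_{i-1})$. By (10),

$$\varepsilon^{1+2/k}\le E_i\le\varepsilon^{1+1/(3k)},$$

so Lemma 11 applies. Consecutive passages join into one orbit exactly when their energies match. By (11), this condition reads

$$F_i:=\kappa_{\rm out}(t_{i-1},t_i)-\kappa_{\rm in}(t_i,t_{i+1})=\varepsilon\,\Xi_N(t_i)+E_i-E_{i+1}+O(\varepsilon^{4/3})=0 .$$

The map $t_i\mapsto t_i-F_i/(\varepsilon\,\Xi_N'(z_i))$ is a contraction of the box $|t_i-z_i|\le\varepsilon^{1/(4k)}$. So there is a solution, and it depends smoothly on $(t_0,t_k)$.

The Jacobian of $F$ is tridiagonal. Up to factors $1+o(1)$, its diagonal entries are $\varepsilon\,\Xi_N'(z_i)$, and $\partial F_i/\partial t_{i+1}=\sigma E_{i+1}$. All off-diagonal entries are $o(\varepsilon)$. Cramer's rule gives

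$$\Big|\frac{\partial t_1}{\partial t_k}\Big|\asymp\prod_{i=2}^k\frac{E_i}\varepsilon .$$

The initial energy $\kappa_0=\kappa_{\rm in}(t_0,t_1)$ has derivative $-\sigma E_1(1+o(1))$ with respect to $t_1$. At fixed $t_0$, therefore,

$$\Big|\frac{\partial\kappa_0}{\partial t_k}\Big|\asymp\varepsilon^{1-k}\prod_{i=1}^kE_i\asymp\varepsilon^{1-k}e^{-\sigma T}=\frac1{NL^{k-17}}.\tag{12}$$

At both end crossings $p\simeq2\sigma$. So (12) implies $\|G(t_k,t_0)\|\ge cNL^{k-17}$. Moving the end times by at most 1 costs a bounded factor, and hence $\|G(T,0)\|\ge2\Gamma_0$.

The area element carried through the section $\theta=0$ is $p\,dp\,dt_0=d\kappa_0\,dt_0$. Each orbit crosses this section only once during $[0,1]$. By (12), the family occupies an area of at least $c/(NL^{k-17})$ at time zero.

Different choices of zeros give different crossing times, and thus disjoint families. Their total area is at least $cL^{16}/N\ge L^{15}/N$. Since $\delta$ was arbitrary, the lemma follows. ∎

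### D. From single oscillators to the full system

For $|p|\le L$, define

$$\Psi(g,y)=\min\Big\{1,\big(\|G(T,0;y)\|/\Gamma_0-1\big)_+\Big\},$$

where $G$ is computed in the field $g(\cdot,0)$. Apply Lemma 2 to $\Psi$ with $g=f$, and use Lemma 12. With probability tending to one, at least $L^{14}$ of the actual oscillators have $\|G_j(T,0)\|\ge\Gamma_0$.

For each of them choose a unit vector $u_j$ with $|G_j(T,0)u_j|\ge\Gamma_0$. Consider initial tangent vectors $v_j(0)=c_ju_j$ supported on these oscillators, with $\sum_jc_j^2=1$. We choose the $c_j$ so that the perturbation has almost no effect on the field.

The source $w_0$ in (3) is linear in the $c_j$. It is holomorphic and bounded by $e^{CT}$ within distance $b$ of $[0,T]$. Require its Taylor coefficients up to degree $C'T$ to vanish at every point of a grid of spacing $b/2$.

These are only $O(L^3)$ linear conditions on at least $L^{14}$ unknowns, so a normalized solution exists. For this solution, $|w_0|\le2e^{CT}2^{-C'T}$ on $[0,T]$.

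Gronwall's lemma applied to (3) gives $|w|\le e^{CT}\sup|w_0|$. If $C'$ is large enough, the integral terms in (2) then have total Euclidean norm at most 1 at time $T$. The first terms have total norm at least $\Gamma_0$. Hence

$$\Gamma(sL/\sigma)\ge\|D\Phi_T\|\ge\Gamma_0-1\ge NL^{k-19}\ge NL^{2s-21}.$$

This completes the proof of Theorem 2. ∎

## VII. CONCLUSIONS AND OPEN PROBLEMS

Throughout the ordered phase, $\lambda_1$ is at most a constant times $\sqrt m\,\ln\ln N/\ln N$. The same bound holds for the whole spectrum. The positive limits proposed in Refs. [4,6] therefore do not exist, nor does the band of $O(\ln N)$ finite exponents proposed in Ref. [6].

The separatrix mechanism identified in Ref. [6] does produce growth, and Theorem 2 gives its order. One passage near the saddle takes a time $\ln N/(2\sqrt m)$ and offers about $\ln N$ choices for the next crossing time. This accounts for the slope $2\sqrt m\,\ln\ln N/\ln N$ in the lower bound. In particular, no estimate of the form

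$$\|D\Phi_t\|\le N(\ln N)^C\,e^{Ct/\ln N}$$

can hold for all times. With $N\to\infty$ taken first, the amplitude $\sqrt m$ vanishes as $(U_c-U)^{1/4}$ at the transition and tends to 1 as $U\to0$.

These asymptotic statements do not conflict with the values measured at accessible sizes. The function $\ln\ln N/\ln N$ falls only from $0.28$ to $0.19$ between $N=10^3$ and $N=10^6$. It is also concave in $1/\ln N$, so a linear extrapolation in that variable returns a positive intercept.

The lower bound is proved only on times $s\ln N/\sqrt m$ with $s$ fixed but arbitrarily large. It does not imply a lower bound on the infinite-time exponent, and we have not proved that $\lambda_1>0$ at finite $N$. That would require following the perturbation as it passes from one oscillator to another, and excluding cancellations at all times. We conjecture that

$$\lambda_1\sim2\sqrt m\,\frac{\ln\ln N}{\ln N},$$

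and our constant $C_0$ is far from this value. The critical point and the two-dimensional model of Ref. [6] are not covered here.
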